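\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\cT{\mathcal{T}}
\newcommand\cE{\mathcal{E}}
\newcommand\Eff{\mathrm{Eff}}
\newcommand\Psef{\overline{\mathrm{Eff}}}
\newcommand\Bigc{\mathrm{Big}}
\newcommand\Nef{\mathrm{Nef}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\PsAut{\mathrm{PsAut}}
\newcommand\vol{\mathrm{vol}}
\newcommand\osc{\mathrm{osc}}
\newcommand\MA{\mathrm{MA}}
\newcommand\diam{\mathrm{diam}}

\begin{document}
\title{Abundance for real classes and the effective cone conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta)$ be a klt Calabi--Yau pair satisfying the effective cone conjecture. We classify the closed positive currents in every pseudo-effective real divisor class on $X$. The class has a largest effective part, the remainder contains a single current, and all the motion takes place in the effective part. We also prove that a uniform estimate for this motion, which mentions no group, is equivalent to the effective cone conjecture. By recent results, the classification applies to rationally connected klt Calabi--Yau pairs of every dimension. As an application, on a Calabi--Yau manifold satisfying the nef cone conjecture, we identify the limit of the Ricci-flat metrics at every nef real divisor class and compute their diameters up to a constant factor.
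\end{abstract}
\maketitle

\section{Introduction}

Gachet, Lin, Stenger and Wang \cite{GLSW} proposed the following form of the Kawamata--Morrison--Totaro cone conjecture.

\begin{conjecture*}[Effective cone conjecture]
If $(X,\Delta)$ is a klt Calabi--Yau pair, then $\PsAut(X,\Delta)$ acts on $\Eff(X)$ with a rational polyhedral fundamental domain.
\end{conjecture*}

The \emph{nef cone conjecture} is the same statement for $\Aut(X,\Delta)$ acting on $\Nef(X)\cap\Eff(X)$. Given good minimal models, the effective cone conjecture implies the nef one and is equivalent to the movable one \cite[Theorem 1.4]{GLSW}.

These conjectures concern effective classes. Yet already on an abelian surface, almost every boundary ray of the pseudo-effective cone $\Psef(X)$ may fail to be effective. Such classes contain closed positive currents but no divisors. We show that the effective cone conjecture determines all these currents, and that it can be recovered from them.

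\subsection{A decomposition of pseudo-effective classes}
For $\beta,\gamma\in N^1(X)_\RR$, write $\gamma\le\beta$ if $\beta-\gamma$ is pseudo-effective. Let $\cT(\beta)$ be the set of closed positive $(1,1)$-currents in the pullback of $\beta$ to a resolution of $X$. We call $\beta$ \emph{rigid} if $\cT(\beta)$ is a single point.

\begin{theorem}\label{thm-main}
Let $(X,\Delta)$ be a klt Calabi--Yau pair satisfying the effective cone conjecture. Every $\beta\in\Psef(X)$ has a decomposition $\beta=\beta_e+\beta_0$ with the following properties.
\begin{enumerate}
\item $\beta_e$ is the largest element of $\{\gamma\in\Eff(X):\gamma\le\beta\}$.
\item $\beta_0$ is rigid. If $T_0$ is its current, then
\[\cT(\beta)=T_0+\cT(\beta_e).\]
\item There are $h_j\in\PsAut(X,\Delta)$ with $h_j^*\beta_e=\beta_e$ and $h_j^*\beta_0\to0$.
\end{enumerate}
For nef $\beta$, the same conclusions hold if one assumes the nef cone conjecture instead. In that case one can take $h_j\in\Aut(X,\Delta)$, and
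\begin{enumerate}\setcounter{enumi}{3}
\item $\beta_e$ and $\beta_0$ are nef, and all Lelong numbers of $T_0$ vanish.
\end{enumerate}
\end{theorem}

The minimal model program describes $\cT(\beta_e)$. This gives an abundance theorem for real classes.

\begin{corollary}\label{cor-ab}
Assume the effective cone conjecture for $(X,\Delta)$ and the existence of good minimal models in dimension $\dim X$. For each $\beta\in\Psef(X)$ there are a resolution $W\to X$, a fibration $f\colon W\to Y$, an ample real class $H$ on $Y$ and an effective $\RR$-divisor $N$ on $W$ such that
\[\cT(\beta)=\{T_0+[N]+f^*S:\ S \text{ a closed positive current in } H\}.\]
In particular, $\beta$ fails to be rigid if and only if $\beta\ge tM$ for some $t>0$ and some nonzero movable divisor $M$.
\end{corollary}

Good minimal models are constructed in every dimension in preprints of OpenAI and of Hu--Ji--Liu \cite[Theorem 1.1]{HJL}. Assuming their existence, F.~Xu \cite[Theorem 1.3]{Xu} proves the nef and movable cone conjectures for rationally connected klt Calabi--Yau pairs. With these inputs, \emph{Theorem~\ref{thm-main} and Corollary~\ref{cor-ab} hold for every rationally connected klt Calabi--Yau pair}. They also apply to surface pairs \cite{To10}, to abelian varieties \cite{PS}, and to the Schoen threefolds of \cite[Theorem 1.6]{GLSW}.

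\subsection{A converse}
The pair $(X,\Delta)$ carries a natural probability measure $\mu$ (see \S\ref{ssec-measure}). Two currents $T,T'\in\cT(\beta)$ differ by $dd^cu$ for a unique function $u$ with $\int u\,d\mu=0$. Set
\begin{align*}
\osc(\beta)&=\inf\Big\{t>0:\int e^{|u|/t}\,d\mu\le2\ \text{ for all }T,T'\in\cT(\beta)\Big\},\\
e(\beta)&=\sup\{t\ge0:\ \beta\ge tE\ \text{ for some prime divisor }E\}.
\end{align*}
The first number measures how far currents in $\beta$ can move. The second measures how much of a divisor $\beta$ contains.

\begin{theorem}\label{thm-equiv}
For a klt Calabi--Yau pair $(X,\Delta)$ of dimension $n$, the following are equivalent.
\begin{enumerate}
\item The effective cone conjecture holds for $(X,\Delta)$.
\item There is $C>0$ with $\osc(\beta)\le C\,e(\beta)$ for all $\beta\in\Psef(X)$.
\item There is $C>0$ with $\vol(\beta)^{1/n}\le C\,e(\beta)$ for all big rational classes $\beta$.
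\end{enumerate}
\end{theorem}

Neither Theorem~\ref{thm-main} nor Theorem~\ref{thm-equiv} assumes the existence of good minimal models.

\subsection{Ricci-flat metrics at the boundary of the nef cone}
Let $X$ be a projective manifold with $K_X\equiv0$. For an ample real class $\alpha$, let $\omega_\alpha$ be Yau's Ricci-flat K\"ahler form in $\alpha$. Tosatti described the limit of $\omega_\alpha$ at big nef classes \cite{Tos09} and at classes pulled back from the base of a fibration \cite{Tos10}. The next result covers every nef real divisor class.

\begin{theorem}\label{thm-rf}
Assume the nef cone conjecture for $X$ and the existence of good minimal models in dimension $\dim X$.
\begin{enumerate}
\item There is $C>0$ such that every ample real class $\alpha$ satisfies
\[C^{-1}e(\alpha)\le\diam(X,\omega_\alpha)^2\le C\,e(\alpha).\]
\item Let $\beta$ be nef and $A$ ample. Write $\beta_e=f^*H$, where $f\colon X\to Y$ is a fibration and $H$ is ample, and put $k=\dim Y$. Then
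\[\omega_{\beta+sA}\longrightarrow T_0+f^*\omega_Y\qquad(s\to0)\]
as currents. Here $\omega_Y$ is the unique finite energy current in $H$ with $\omega_Y^k=(H^k)\,f_*\mu$.
\end{enumerate}
In particular, $(X,\omega_{\beta+sA})$ shrinks to a point if and only if $\beta_e=0$.
\end{theorem}

\subsection{Relation to other works}
We do not prove the cone conjecture for any new variety. For a general Calabi--Yau manifold, Theorems~\ref{thm-main} and~\ref{thm-rf} therefore remain conditional, and Theorem~\ref{thm-equiv} isolates the inequality that is missing.

Rigid currents in eigenclasses of K3 automorphisms were found by Cantat \cite{Ca}. Filip--Tosatti \cite{FT} proved rigidity of irrational boundary classes on K3 surfaces under hypotheses on the N\'eron--Severi lattice. Sibony--Soldatenkov--Verbitsky \cite{SSV} treated large families of isotropic nef classes on hyperk\"ahler manifolds. We take from these works the idea of measuring $\cT(\beta)$ with an invariant volume form and shrinking $\beta$ by a group action. The new points here are the splitting off of a largest effective part, the classification of currents when both parts are nonzero, and the converse. No quadratic form is used, and $X$ may be singular and have flops.

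Proposition~\ref{prop-vor} adapts Voronoi's reduction theory of quadratic forms, whose extension to convex cones is developed in \cite{Lo}. Condition (3) of Theorem~\ref{thm-equiv} plays the role of Hermite's inequality. The finiteness needed to use it comes from Birkar \cite{Bi} and Serebrennikov \cite{Se}. F.~Xu \cite{Xu} also combines boundedness with Serebrennikov's results.

\subsection*{Organization of the paper}
Section~\ref{sec-prelim} sets up currents and states the results we quote. Section~\ref{sec-convex} contains two arguments in convex geometry. Sections~\ref{sec-main}, \ref{sec-equiv} and~\ref{sec-rf} prove the three theorems in turn.

\section{Notation and preliminaries}\label{sec-prelim}

The base field is $\mathbb{C}$. In a klt Calabi--Yau pair $(X,\Delta)$, the variety $X$ is projective and $\QQ$-factorial of dimension $n\ge1$, and $K_X+\Delta\equiv0$. We put $\Gamma=\PsAut(X,\Delta)$, the group of pseudo-automorphisms preserving $\mathrm{Supp}\,\Delta$. We regard its elements as pullback operators, and write $g\beta$ for $g^*\beta$.

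Fix a norm on $N^1(X)_\RR$, and let $\rho$ be the dimension of this space. The classes of Weil divisors form a $\Gamma$-invariant lattice, whose elements we call \emph{integral}. Since $\Psef(X)$ contains no line, every interval $\{\gamma:0\le\gamma\le\beta\}$ is compact, so it contains finitely many integral classes.

It follows that $e$ is upper semicontinuous. Indeed, if $\beta_j\to\beta$ and $\beta_j\ge tE_j$ with $t>0$, then the class of $E_j$ is constant along a subsequence.

\subsection{The invariant measure}\label{ssec-measure}
The group $\Gamma$ permutes the components of $\Delta$. Average the coefficients over these permutations, and then perturb them inside the rational affine space of invariant solutions of $K_X+\Delta\equiv0$. In this way we may assume that $\Delta$ is a $\Gamma$-invariant $\QQ$-divisor, without changing its support. We fix such a choice.

By \cite[Theorem 4.2]{Am}, some multiple $m(K_X+\Delta)$ has a nowhere vanishing section $\Omega$. The measure $|\Omega|^{2/m}$ has finite mass because the pair is klt, and we normalize it to a probability measure $\mu$. On a log resolution, $\mu$ has an almost everywhere positive density in $L^p$ for some $p>1$. An element of $\Gamma$ multiplies $\Omega$ by a constant and preserves total mass. Hence $\mu$ is $\Gamma$-invariant.

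\subsection{Positive currents}
Fix a log resolution $\pi\colon\widetilde X\to X$, and normalize $dd^c$ by $dd^c\log|z|^2=\delta_0$. For an $\RR$-divisor $D$ of class $\beta$, the elements of $\cT(\beta)$ are the positive currents $[\pi^*D]+dd^c\varphi$. We call such a $\varphi$ a \emph{weight} for $D$.

By the Grauert--Remmert extension theorem for plurisubharmonic (psh) functions on normal spaces, it is enough to have $[D]+dd^c\varphi\ge0$ away from a closed subvariety of codimension at least two in $X$. Thus $\cT(\beta)$ does not depend on $\pi$. Moreover, each $g\in\Gamma$ induces a bijection $\cT(\beta)\to\cT(g\beta)$ by $(D,\varphi)\mapsto(g^*D,\varphi\circ g)$. These bijections respect sums.

Using Fubini--Study forms for a basis of very ample classes on $X$, choose smooth representatives $\theta_\beta$ that depend linearly on $\beta$. For $T,T'\in\cT(\beta)$, write
\[T=\theta_\beta+dd^c\psi_T,\qquad\int\psi_T\,d\mu=0,\qquad d(T,T')=\int|\psi_T-\psi_{T'}|\,d\mu .\]

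\begin{lemma}\label{lem-cur}\hfill
\begin{enumerate}
\item If $K\subset\Psef(X)$ is compact, then $\bigcup_{\beta\in K}\cT(\beta)$ is weakly compact, and $T\mapsto\psi_T\in L^1(\mu)$ is continuous on it. In particular, $(\cT(\beta),d)$ is a nonempty compact metric space for each $\beta\in\Psef(X)$.
\item There is $C_0>0$ with $\int\exp\big(|\psi_T|/(C_0\|\beta\|)\big)d\mu\le2$ for all $\beta\ne0$ and $T\in\cT(\beta)$. Hence $\osc(\beta)\le2C_0\|\beta\|$.
\item The group $\Gamma$ preserves $d$ and $\osc$. If $0\le\gamma\le\beta$, then $\osc(\gamma)\le\osc(\beta)$.
\item If $\beta$ is big and rational, then $\vol(\beta)^{1/n}\le n\,\osc(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a K\"ahler form $\omega$ on $\widetilde X$ such that all the functions $\psi_T/\|\beta\|$ are $\omega$-psh. The $\omega$-psh functions with supremum zero form a compact subset of every $L^q$ with $q<\infty$, and they satisfy the uniform Skoda--Tian exponential estimate \cite[Chapter 8]{GZ}. As $\mu$ has $L^p$ density, H\"older's inequality gives (1) and (2).

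An element $g\in\Gamma$ replaces $u=\psi_T-\psi_{T'}$ by $u\circ g$, which has the same distribution under $\mu$. Adding a fixed current in $\cT(\beta-\gamma)$ to two currents in $\cT(\gamma)$ does not change $u$. This proves (3).

For (4), choose an effective $\QQ$-divisor $D'$ of class $\beta$ and a smooth point $x\notin\mathrm{Supp}(D'+\Delta)$. Let $0<\nu<\vol(\beta)^{1/n}$. Counting conditions gives an effective $D\sim_\QQ D'$ with $\mathrm{mult}_xD\ge\nu$. The function $u$ attached to $D$ and $D'$ satisfies $u\le\nu\log|z|^2+O(1)$ in coordinates centered at $x$. So $e^{|u|/t}$ is not integrable when $t\le\nu/n$.
\end{proof}

\subsection{Quoted results}\label{ssec-quoted}
In (B) and (S), the varieties need not be $\QQ$-factorial and the boundaries are rational.
\begin{itemize}
\item[(L)] Suppose that $\Pi\subset\Eff(X)$ is a rational polyhedral cone with $\Bigc(X)\subset\Gamma\cdot\Pi$. Then $\Gamma\cdot\Pi=\Eff(X)$ and the effective cone conjecture holds. This is due to Looijenga \cite{Lo}; see \cite[Propositions 3.1 and 3.3]{GLSW}.
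\item[(B)] Consider the projective klt Calabi--Yau pairs of fixed dimension, with coefficients in a fixed finite set, that carry a nef and big Weil divisor of volume at most $V$. They form a log bounded family \cite[Corollary 1.6]{Bi}.
\item[(S)] A log bounded set of crepant birational projective klt Calabi--Yau pairs has finitely many isomorphism classes. On one such pair $(Z,\Delta_Z)$, the numerical classes of ample line bundles of given volume form finitely many $\Aut(Z,\Delta_Z)$-orbits. These are the klt versions of \cite[Theorems B and A]{Se}.
\end{itemize}

\section{Convex geometry}\label{sec-convex}

\subsection{Following a ray to the boundary}
We move the points of a ray into one polyhedral cone, and keep the generators whose coefficients survive in the limit.

\begin{proposition}\label{prop-ray}
Let $G\subset\Gamma$ be a subgroup, and let $\Pi$ be the cone spanned by nonzero integral classes $E_1,\dots,E_r\in\Eff(X)$. Let $\beta\in\Psef(X)$, let $A$ be ample, and suppose that $\beta+s_jA\in G\cdot\Pi$ for a sequence $s_j\to0$ in $(0,1]$.

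After passing to a subsequence, there are $h_j\in G$, translates $F_i\in G\cdot E_i$ and numbers $t_{ij}\ge0$ with limits $t_i$ such that
\begin{equation}\label{eq-ray}
h_j(\beta+s_jA)=\sum_i t_{ij}F_i,\qquad h_jF_i=F_i\ \text{ whenever }t_i>0 .
\end{equation}
Put $\beta_e=\sum t_iF_i$ and $\beta_0=\beta-\beta_e$. Then:
\begin{enumerate}
\item $\beta_0$ is pseudo-effective. It is nef if $G\subset\Aut(X)$ and the $E_i$ are nef.
\item $h_j\beta_e=\beta_e$, $\ h_j\beta_0\to0$ and $s_jh_jA\to0$.
\item Every effective class $\gamma\le\beta$ satisfies $\gamma\le\beta_e$.
\end{enumerate}
In particular, $\beta_e$ depends only on $\beta$.
\end{proposition}

\begin{proof}
Write $g_j(\beta+s_jA)=\sum_it_{ij}E_i$ with $g_j\in G$ and $t_{ij}\ge0$. Then
\[0\le t_{ij}\,g_j^{-1}E_i\le\beta+A .\]
The classes $g_j^{-1}E_i$ are nonzero and integral, so the $t_{ij}$ are bounded. We may therefore assume that $t_{ij}\to t_i$. If $t_i>0$, the classes $g_j^{-1}E_i$ are bounded, and we may assume that they do not depend on $j$. Now $F_i=g_1^{-1}E_i$ and $h_j=g_1^{-1}g_j$ satisfy \eqref{eq-ray}.

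We have
\[\beta_0=\lim_j\sum_{i:\,t_i=0}t_{ij}\,g_j^{-1}E_i,\]
which gives (1). By \eqref{eq-ray}, $h_j$ fixes $\beta_e$ and
\[h_j\beta_0+s_jh_jA=\sum_i(t_{ij}-t_i)F_i\longrightarrow0 .\]
Both terms on the left are pseudo-effective, so both tend to zero. This is (2).

For (3), write $\gamma=\sum c_lD_l$ with $c_l>0$ and $D_l$ prime. We have $0\le c_lh_jD_l\le h_j\beta$, and the right side is bounded. So along a subsequence, each class $h_jD_l$ is independent of $j$. Fix an index $j_0$ of that subsequence. The operators $h_{j_0}^{-1}h_j$ then fix both $\gamma$ and $\beta_e$. Applying them to $\gamma\le\beta$ gives
\[\gamma\le\beta_e+h_{j_0}^{-1}h_j\beta_0 .\]
Let $j\to\infty$ to conclude.
\end{proof}

\subsection{A Voronoi decomposition of big classes}

\begin{proposition}\label{prop-vor}
Suppose that $\vol^{1/n}\le C\,e$ on big rational classes. Then every big real class $\beta$ is a positive combination of prime divisors $E_1,\dots,E_r$ whose sum $H$ has the following properties.
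\begin{enumerate}
\item $H$ is big and $\vol(H)\le(C\rho)^n$.
\item If $N$ is an effective $\RR$-divisor with $H-N$ pseudo-effective, then the coefficients of $N$ are at most $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a very ample divisor $A$. For a big class $\alpha$, set
\[\sigma(\alpha)=\sup\Big\{\sum t_E:\ \alpha\equiv\sum t_EE,\ t_E\ge0,\ E\text{ prime}\Big\}.\]
This function is concave and homogeneous, and $e(\alpha)\le\sigma(\alpha)\le\alpha\cdot A^{n-1}$. It is therefore continuous on $\Bigc(X)$, and $\vol^{1/n}\le C\sigma$ there.

Choose a linear form $\ell$ with $\ell\ge\sigma$ on $\Bigc(X)$ and $\ell(\beta)=\sigma(\beta)$. Then $\ell\ge0$ on $\Psef(X)$. Also $\ell(E)\ge1$ for every prime divisor $E$, because $\sigma(E+\varepsilon A)\ge1$ for all $\varepsilon>0$.

We claim that $\ell>0$ on $\Psef(X)\setminus\{0\}$. Let $\eta$ be pseudo-effective with $\ell(\eta)=0$. The negative part of its divisorial Zariski decomposition vanishes, since $\ell\ge1$ on prime divisors. So $\eta$ lies in the closed movable cone.

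For a movable $\QQ$-divisor $M$, resolving the base locus of a multiple gives $\vol(A+M)\ge M\cdot A^{n-1}$. By continuity,
\[t\,\eta\cdot A^{n-1}\le\vol(A+t\eta)\le\big(C\ell(A)\big)^n\qquad\text{for all }t>0 .\]
Hence $\eta\cdot A^{n-1}=0$, so $\eta=0$. This proves the claim.

By the claim, only finitely many classes of prime divisors satisfy $\ell(E)\le2$. So there is $\kappa>0$ such that $\ell(E)-1\ge\kappa\,\ell(E)$ whenever $\ell(E)>1$. Take decompositions $\beta\equiv\sum t_EE$ with $\sum t_E\to\sigma(\beta)=\ell(\beta)$. Then $\sum t_E(\ell(E)-1)\to0$. The terms with $\ell(E)>1$ thus have total $\ell$-value tending to zero, and their sum tends to zero by the claim.

It follows that $\beta$ lies in the polyhedral cone spanned by the prime divisors with $\ell(E)=1$. By Carath\'eodory's theorem, $\beta$ is a positive combination of $r\le\rho$ of them. Their sum $H$ is big because $\beta$ is big, and $\ell(H)\le\rho$. Now $\vol(H)^{1/n}\le C\ell(H)$ gives (1), and $\ell(N)\le\ell(H)$ gives (2).
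\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We apply Proposition~\ref{prop-ray} to a fundamental domain $\Pi$. We take $G=\Gamma$ in the effective case and $G=\Aut(X,\Delta)$ in the nef case. This is possible because $\beta+sA$ is big, respectively ample. We obtain (1), (3) and the nefness assertions in (4).

We turn to (2). By Lemma~\ref{lem-cur},
\[\osc(\beta_0)=\osc(h_j\beta_0)\le2C_0\|h_j\beta_0\|\longrightarrow0 .\]
So $\cT(\beta_0)$ consists of one current $T_0$. The map
\[\iota\colon\cT(\beta_e)\to\cT(\beta),\qquad S\mapsto T_0+S,\]
preserves $d$, and we must show that it is onto.

Fix a non-principal ultrafilter on the indices $j$. Since $h_j\beta\to\beta_e$, Lemma~\ref{lem-cur}(1) lets us define
\[R\colon\cT(\beta)\to\cT(\beta_e),\qquad R(T)=\lim_jh_jT,\]
where the limit is taken along the ultrafilter. By Lemma~\ref{lem-cur}(1) and (3),
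\[d(R(T),R(T'))=\lim_jd(h_jT,h_jT')=d(T,T').\]
Thus $\iota\circ R$ is a distance-preserving map from the compact metric space $\cT(\beta)$ to itself. Every such map is surjective. Hence $\iota$ is surjective.

It remains to treat the Lelong numbers in (4), and we may assume that $\beta_0\ne0$. The $h_j$ are now automorphisms of $X$, and the forms $\theta$ have bounded local potentials on $X$. So $\psi_{h_jT_0}-\psi_{T_0}\circ h_j$ is bounded for each $j$. Lemma~\ref{lem-cur}(2) and the invariance of $\mu$ give
\[\int\exp\Big(\frac{|\psi_{T_0}|}{C_0\|h_j\beta_0\|}\Big)d\mu<\infty .\]
Hence $e^{-a\psi_{T_0}}\in L^1(\mu)$ for every $a>0$.

In suitable local coordinates on $\widetilde X$, the density of $\mu$ is comparable to $\prod|z_i|^{2b_i}$. A Lelong number $\nu>0$ at the origin would give $e^{-a\psi_{T_0}}\ge c|z|^{-2a\nu}$. For large $a$ this is not integrable, a contradiction.
\end{proof}

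\begin{proof}[Proof of Corollary~\ref{cor-ab}]
Let $D$ be an effective $\RR$-divisor of class $\beta_e$. Let $X\dashrightarrow X'$ be a good minimal model of $(X,\Delta+\varepsilon D)$ for small $\varepsilon>0$. The transform $D'$ of $D$ satisfies $D'\sim_\RR f'^*H$ for a fibration $f'\colon X'\to Y$ and an ample $\RR$-divisor $H$. On a common resolution, with maps $p\colon W\to X$ and $q\colon W\to X'$, we have $p^*D=q^*D'+N$ with $N$ effective.

A weight for $D$ is a weight for $D'$, because $X'\dashrightarrow X$ contracts no divisor. The converse holds because $N$ is effective.

Over a small open subset of $Y$, a weight for $f'^*H$ is given by a psh function on the preimage. This function is constant on the fibers, which are compact and connected. The resulting function on $Y$ is locally bounded above, and it is psh on the dense Zariski open set where $f'$ has local analytic sections. As $Y$ is normal, it defines a weight for $H$. Together with Theorem~\ref{thm-main}(2), this gives the formula with $f=f'\circ q$.

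If $Y$ is a point, then $\beta$ is rigid. Otherwise $\beta\ge p_*f^*H$ dominates a positive multiple of a nonzero movable divisor. Conversely, the class of such a divisor contains two currents, and so does every class dominating a positive multiple of it.
\end{proof}

\section{Proof of Theorem~\ref{thm-equiv}}\label{sec-equiv}

\begin{proof}[Proof of $(1)\Rightarrow(2)\Rightarrow(3)$]
Choose prime divisors $E_1,\dots,E_r$ whose cone contains a fundamental domain. If $\beta$ is big, write $g\beta=\sum t_iE_i$ with $g\in\Gamma$ and $t_i\ge0$. Each $t_i$ is at most $e(\beta)$, so Lemma~\ref{lem-cur} gives
\[\osc(\beta)=\osc(g\beta)\le C\,e(\beta),\qquad C=2C_0\sum\|E_i\| .\]
If $\beta$ is only pseudo-effective, then $\osc(\beta)\le\osc(\beta+sA)\le C\,e(\beta+sA)$ for $A$ ample. We let $s\to0$ and use the upper semicontinuity of $e$. This proves (2).

The implication $(2)\Rightarrow(3)$ is Lemma~\ref{lem-cur}(4).
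\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
Let $\mathcal H$ be the set of classes of the divisors $H$ given by Proposition~\ref{prop-vor}. We first show that $\mathcal H$ meets finitely many $\Gamma$-orbits.

Since $H$ is big, it has an ample model $\phi_H\colon X\dashrightarrow Z$ by \cite{BCHM}. This is a birational contraction, and $(Z,\Delta_Z)$ is a klt Calabi--Yau pair crepant to $(X,\Delta)$. The Weil divisor $H_Z=\phi_{H*}H$ is ample of volume at most $(C\rho)^n$. Moreover,
\[H=\phi_H^*H_Z+N_H\]
with $N_H$ effective and $\phi_H$-exceptional.

By (B) and (S), the pair $(Z,\Delta_Z)$ can be taken from a finite list. Fix one member of the list. Complete intersections of $n-1$ very ample divisors span $N_1(Z)_\RR$, and general ones avoid the singular locus. So the classes of $\QQ$-Cartier Weil divisors on $Z$ lie in a lattice. A fixed multiple of $H_Z$ is therefore the class of a line bundle. By (S), after composing $\phi_H$ with an automorphism of $(Z,\Delta_Z)$, the class of $H_Z$ belongs to a finite set.

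The exceptional divisors of $\phi_H$ have discrepancy at most zero over the klt pair $(Z,\Delta_Z)$. There are finitely many such exceptional valuations \cite[Proposition 2.36]{KM}. Hence there are finitely many possibilities for the triple
\[\big((Z,\Delta_Z),\ [H_Z],\ \{\text{valuations contracted by }\phi_H\}\big).\]

Suppose that $H$ and $H'$ have the same triple. Then $g=\phi_{H'}^{-1}\circ\phi_H$ is an isomorphism in codimension one and is crepant, so $g\in\Gamma$. We have
\[g^*H'\equiv\phi_H^*H_Z+g^*N_{H'},\]
where $g^*N_{H'}$ is supported on the exceptional divisors of $\phi_H$. Its coefficients lie in $[0,\rho]$ by Proposition~\ref{prop-vor}(2). So for fixed $H$, the integral class $g^*H'$ ranges over a finite set. This proves the finiteness.

Let $H_1,\dots,H_m$ represent the orbits that meet $\mathcal H$. Let $\Pi$ be the cone spanned by the finitely many classes of prime divisors $E$ with $E\le H_l$ for some $l$. Proposition~\ref{prop-vor} gives $\Bigc(X)\subset\Gamma\cdot\Pi$, and we conclude by (L).
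\end{proof}

\section{Ricci-flat metrics}\label{sec-rf}

We keep the hypotheses of Theorem~\ref{thm-rf}. Effective nef classes are then semiample, and $\omega_\alpha^n=(\alpha^n)\,\mu$. Let $E_1,\dots,E_r$ be nonzero integral semiample classes spanning a fundamental domain $\Pi$ for $\Aut(X)$.

\subsection{The diameter}

\begin{proof}[Proof of Theorem~\ref{thm-rf}(1)]
Both $e(\alpha)$ and $\diam(X,\omega_\alpha)$ are $\Aut(X)$-invariant. So we may assume that $\alpha=\sum t_iE_i$ with $t_i\ge0$. Then $e(\alpha)$, $\|\alpha\|$ and $t=\max t_i$ are comparable, with constants that depend only on $\Pi$.

The diameter is uniformly bounded on bounded sets of K\"ahler classes \cite[Theorem 3.1]{Tos09}. After scaling, this gives the upper bound.

For the lower bound, we use that the Ricci curvature is nonnegative. The Green function is then bounded below by $-c_n\,\diam^2/\mathrm{Vol}$ \cite[Theorem 3.2]{BM}. So every $\omega_\alpha$-psh function $\varphi$ of mean zero satisfies $\sup\varphi\le c_n'\,\diam^2$, and therefore $\int|\varphi|\,d\mu\le2c_n'\,\diam^2$. It follows that $d\le4c_n'\,\diam^2$ on $\cT(\alpha)$.

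On the other hand, each $\cT(E_i)$ contains two currents at some distance $d_i>0$. Hence $\cT(\alpha)$ contains two currents at distance at least $t\min d_i$.
\end{proof}

We have $e(\beta+sA)\to e(\beta)$, by monotonicity and upper semicontinuity. Also $e(\beta)=0$ exactly when $\beta_e=0$. This proves the last sentence of Theorem~\ref{thm-rf}.

\subsection{The limit current}
We use the variational method of \cite{BBGZ}. Let $\theta$ be a semipositive form with big class, and let $\chi$ be a bounded $\theta$-psh function. Write $\MA(\chi)$ for its Monge--Amp\`ere measure, normalized to have mass one, and set
\[\cE(\chi)=\int_0^1\!\!\int\chi\,\MA(\tau\chi)\,d\tau .\]
The functional $\cE$ extends to all $\theta$-psh functions by decreasing limits. It is concave:
\begin{equation}\label{eq-concave}
\cE(\psi)\le\cE(\chi)+\int(\psi-\chi)\,\MA(\chi).
\end{equation}
Psh potentials in $H$ with supremum zero are bounded in $L^1(f_*\mu)$. So by \cite{BBGZ}, applied on a resolution of $Y$, the potential of $\omega_Y$ maximizes $\cE_Y(\chi)-\int\chi\,d(f_*\mu)$, and it is the only maximizer up to constants.

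\begin{proof}[Proof of Theorem~\ref{thm-rf}(2)]
If $\beta_e=0$, then $\cT(\beta)=\{T_0\}$ and the result follows from compactness. Assume that $\beta_e\ne0$.

It suffices to prove convergence along a subsequence of any sequence $s_j\to0$. Apply Proposition~\ref{prop-ray} with $G=\Aut(X)$, and put
\[\alpha_j=h_j(\beta+s_jA)=\sum_it_{ij}F_i,\qquad I=\{i:t_i>0\}.\]
Represent each $F_i$ by a multiple $\eta_i$ of a pulled back Fubini--Study form. For $i\in I$, the form $\eta_i$ comes from $Y$. Set $\theta_j=\sum t_{ij}\eta_i$, and write $\sum_{i\in I}t_i\eta_i=f^*\theta_Y$. Subscripts $j$ and $Y$ on $\MA$ and $\cE$ refer to $\theta_j$ and $\theta_Y$.

\emph{Step 1.} Let $\chi$ be a bounded $\theta_Y$-psh function, let $0<\varepsilon<1$, and put $\chi_\varepsilon=(1-\varepsilon)\chi$. Then $f^*\chi_\varepsilon$ is $\theta_j$-psh for large $j$. We claim that
\begin{equation}\label{eq-limit}
f_*\MA_j(f^*\chi_\varepsilon)\to\MA_Y(\chi_\varepsilon)\ \text{ in total variation},\qquad\cE_j(f^*\chi_\varepsilon)\to\cE_Y(\chi_\varepsilon).
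\end{equation}

Expand $(\theta_j+dd^cf^*\chi_\varepsilon)^n$ according to the number $a$ of factors equal to $\sum_{i\in I}t_{ij}\eta_i+dd^cf^*\chi_\varepsilon$. The terms with $a>k$ vanish. The term with $a=k$ pushes forward to a constant multiple of
\[\Big(\sum_{i\in I}t_{ij}\eta_i+dd^c\chi_\varepsilon\Big)^k.\]
By multilinearity, this measure converges in total variation to $(\theta_Y+dd^c\chi_\varepsilon)^k$. So it is enough to show that the terms with $a<k$ have mass $o(\alpha_j^n)$.

Their mass is bounded by a constant times a sum of numbers
\begin{equation}\label{eq-mono}
t_{i_1j}\cdots t_{i_{n-a}j}\,\big(\beta_e^a\cdot F_{i_1}\cdots F_{i_{n-a}}\big),\qquad i_1,\dots,i_{n-a}\notin I .
\end{equation}
Suppose that such an intersection number is nonzero. Choose a point where the corresponding product of forms is positive and $f^*\theta_Y$ has rank $k$. Write each form at that point as a sum of squares of covectors. The cotangent space then has a basis made of $a$ covectors of $f^*\theta_Y$ and one covector of each $\eta_{i_l}$.

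Since $a<k$, some covector of $f^*\theta_Y$ lies outside the span of the first $a$. By Steinitz exchange, it can replace the covector of some $\eta_{i_l}$. So the intersection number stays nonzero when $F_{i_l}$ is replaced by $\beta_e$. Therefore \eqref{eq-mono} is $O(t_{i_lj}\,\alpha_j^n)=o(\alpha_j^n)$.

This proves the first limit in \eqref{eq-limit}. The second follows by applying the first to $\tau\chi$ and integrating in $\tau$.

\emph{Step 2.} We show that $\omega_{\alpha_j}\to f^*\omega_Y$. Write $\omega_{\alpha_j}=\theta_j+dd^c\psi_j$ with $\int\psi_j\,d\mu=0$. Any subsequential limit of $\psi_j$ is $f^*\theta_Y$-psh. As in the proof of Corollary~\ref{cor-ab}, it equals $f^*\varphi$ for a $\theta_Y$-psh function $\varphi$, and $\int\varphi\,d(f_*\mu)=0$. We work along this subsequence.

Since $\MA_j(\psi_j)=\mu$, inequality \eqref{eq-concave} gives
\[\cE_j(\psi_j)\ge\cE_j(f^*\chi_\varepsilon)-\int\chi_\varepsilon\,d(f_*\mu).\]
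By \eqref{eq-limit}, it follows that
\[\liminf_j\cE_j(\psi_j)\ge\sup_\chi\Big(\cE_Y(\chi)-\int\chi\,d(f_*\mu)\Big).\]

In the other direction, let $v\ge\varphi$ be a continuous function on $Y$. Hartogs' lemma gives $\psi_j\le f^*v+o(1)$ uniformly. Apply \eqref{eq-concave} at $f^*\chi_\varepsilon$, use \eqref{eq-limit}, and let $v$ decrease to $\varphi$. We obtain
\[\limsup_j\cE_j(\psi_j)\le\cE_Y(\chi_\varepsilon)+\int(\varphi-\chi_\varepsilon)\,\MA_Y(\chi_\varepsilon).\]
Take $\chi=\max(\varphi,-b)$, so that $\varphi-\chi_\varepsilon\le\varepsilon\chi$. Letting $\varepsilon\to0$ and then $b\to\infty$ gives $\limsup\cE_j(\psi_j)\le\cE_Y(\varphi)$.

Thus $\varphi$ is a maximizer, and $\theta_Y+dd^c\varphi=\omega_Y$.

\emph{Step 3.} Put $S=f^*\omega_Y$. The automorphism $h_j$ fixes $\beta_e$, so it descends to an automorphism of $Y$ that preserves $H$ and $f_*\mu$. Hence $h_jS=S$. Lemma~\ref{lem-cur}(3) now gives
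\[d\big(\omega_{\beta+s_jA},\ T_0+S+s_j\omega_A\big)=d\big(\omega_{\alpha_j},\ h_jT_0+S+s_jh_j\omega_A\big).\]
The positive currents $h_jT_0$ and $s_jh_j\omega_A$ tend to zero, because their classes do. By Step 2, both currents on the right tend to $S$. So the distance tends to zero by Lemma~\ref{lem-cur}(1), and $\omega_{\beta+s_jA}\to T_0+S$.
\end{proof}

\end{document}
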